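# When is the strong maximal inequality sharp for a rare basis?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, in every dimension, the translation invariant bases of axis-parallel rectangles for which the weak type $L\log^{n-1}L$ estimate is sharp. For every other basis the exponent $n-1$ can be lowered by a positive amount. We also show that the $L^p$ norm of the maximal operator of any such basis grows like an integer power of $p'$ as $p\to1$, and we identify the integer. In contrast, the critical weak type exponent need not be an integer, even for bases invariant under dilations.

## 1. Introduction

Let $n\ge2$. A *basis* is a nonempty translation invariant family $\mathcal B$ of axis-parallel rectangles in $\mathbb R^n$. Its maximal operator and its *spectrum* are
$$M_{\mathcal B}f(x)=\sup_{x\in R\in\mathcal B}\frac1{|R|}\int_R|f|,\qquad W=\big\{(\lceil\log_2|R_i|\rceil)_{i=1}^n:\ R_1\times\dots\times R_n\in\mathcal B\big\}.$$
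We say that $M_{\mathcal B}$ has *weak type* $\phi$ if $|\{M_{\mathcal B}f>\lambda\}|\le C\int\phi(|f|/\lambda)$ for all $f$ and all $\lambda>0$.

For $\alpha\geq 0$, let $\Phi_\alpha(t)=t(1+\log^+t)^\alpha$, a convex function. Weak type $\Phi_\alpha$ is *sharp* if it holds, while weak type $\phi$ fails for every convex increasing $\phi$ with $\phi(0)=0$ and $\phi=o(\Phi_\alpha)$ at infinity. The *critical exponent* is
$$\theta(\mathcal B)=\inf\{\alpha\ge0: M_{\mathcal B}\text{ has weak type }\Phi_\alpha\}.$$
By the strong maximal theorem, every basis has weak type $\Phi_{n-1}$.

### Previous results

In the plane, Stokolos [S1] proved that the sharp weak type is $\Phi_0$ or $\Phi_1$. For $n\ge3$, sufficient conditions for the sharpness of $\Phi_{n-1}$ were given by Stokolos [S2, S3] and by D'Aniello and Moonens [DM], who noted that no characterization was known.

Hagelstein, Oniani and Stokolos [HOS] unified these results. Their main theorem gives sharpness when $W$ is dense, in a suitable sense, in a product of $n$ infinite sets. Their Theorem 2 gives it under a weaker completeness condition. Gauvan [G] proved sharpness for certain volume-one bases built from sets containing long arithmetic progressions.

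On the side of upper bounds, Rey [R] for $n=2$ and Martikainen [M] for all $n$ proved $\|M\|_{p\to p}\lesssim(p')^{n-1}$ for families of pairwise incomparable dyadic rectangles. Martikainen deduced Zygmund's conjecture.

Hagelstein and Stokolos [HS] conjectured that every basis has a sharp weak type $\Phi_j$ with $j$ an integer. The expanded version of [M] disproves this with a basis in $\mathbb R^3$ whose sharp endpoint is $L\log L\log\log L$. The critical exponent of that basis is still an integer. That version also contains a counting principle for maximal operators. I have seen only excerpts of it, so I cannot exclude some overlap with the intermediate bounds in Section 4.

### New results

Write $[k]=\{1,\dots,k\}$ and $\mathbf 1=(1,\dots,1)$. For a finite set $P\subset\mathbb Z^n$ and a set $X\subset\mathbb R^n$, write $P\preceq X$ if there are points $w^m\in X$, $m\in P$, such that
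$$m_i<m_i'\ \Longrightarrow\ w^m_i<w^{m'}_i\qquad(m,m'\in P,\ i\in[n]).$$
We use two families of patterns, the *simplices* and the *grids*:
$$\Omega_k=\{m\in[k]^n:m_1+\dots+m_n=k\},\qquad \Gamma_k^A=\{m\in[k]^n:m_i=1\text{ for }i\notin A\},\quad A\subset[n].$$

**Theorem A.** *For any basis in $\mathbb R^n$ the following are equivalent.*

* (a) *Weak type $\Phi_{n-1}$ is sharp.*
* (b) *$\theta(\mathcal B)=n-1$.*
* (c) *$\Omega_k\preceq W$ for every $k\ge n$.*
* (d) *For every $\lambda\in(0,1)$ there is a bounded set $E$ of positive measure with $|\{M_{\mathcal B}\chi_E>\lambda\}|\ge c_n\Phi_{n-1}(1/\lambda)|E|$.*

*More precisely, if $\Omega_L\not\preceq W$, then $M_{\mathcal B}$ has weak type $\Phi_{n-1-\delta}$, where $\delta>0$ and the constant depend only on $n$ and $L$.*

The sufficiency of (c) is contained in [HOS, Theorem 2]. Its necessity and the power saving are new.

**Theorem B.** *Let $d$ be the largest size of a set $A\subset[n]$ such that $\Gamma^A_k\preceq W$ for all $k$. Then:*

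1. *$c_n(p')^d\le\|M_{\mathcal B}\|_{L^p\to L^p}\le C_{\mathcal B}(p')^d$ for $1<p\le2$, where $p'=p/(p-1)$.*
2. *$d-1\le\theta(\mathcal B)\le d$.*
3. *If $\mathcal B_1$ is a translation invariant family of intervals in $\mathbb R$ with infinite spectrum, then the basis $\mathcal B\times\mathcal B_1$ in $\mathbb R^{n+1}$ has sharp weak type $\Phi_d$.*

Thus the $L^p$ analogue of the Hagelstein–Stokolos conjecture holds for every basis. The conjecture itself holds for every basis with one independent side. Special bases of that kind were treated in [S3] and [HOS].

Let $H=\{w\in\mathbb R^n:\sum w_i=0\}$. A subset of $H$ is *porous* if, for some $c>0$, every ball of $H$, of any radius $r$, contains a ball of radius $cr$ that misses the set.

**Theorem C.** *Let $n\ge3$.*

1. *If $W\subset H$, then weak type $\Phi_{n-1}$ is sharp if and only if $W$ is not porous.*
2. *For every $\varepsilon>0$ there is a basis with $n-1-\varepsilon<\theta(\mathcal B)<n-1$.*
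3. *There is a basis in $\mathbb R^3$, invariant under all dilations $x\mapsto sx$ with $s>0$, such that $\log7/\log5\le\theta(\mathcal B)<2$.*

So critical exponents can be non-integers, and $\delta$ in Theorem A must depend on $L$. We do not determine the exact value of $\theta(\mathcal B)$ for a general basis.

The main analytic tool is Proposition 3. Roughly, it says that a member of a sparse family containing $x$ is determined, up to boundedly many choices, by the approximate averages of $f$ over its $n$ axis-parallel segments through $x$.

## 2. Preliminaries

A *$k$-coarsening* is a map $\gamma(w)=(\gamma_1(w_1),\dots,\gamma_n(w_n))$ in which each $\gamma_i:\mathbb Z\to[k]$ is nondecreasing. Clearly
$$P\preceq\gamma(X)\ \Longrightarrow\ P\preceq X. \tag{1}$$

### Dyadic reduction

A dyadic rectangle has *shape* $w$ if its sides are $2^{w_1},\dots,2^{w_n}$. For $\tau\in\{0,1/3\}^n$, use the grid $\{2^j([0,1)+l+(-1)^j\tau_i):j,l\in\mathbb Z\}$ in coordinate $i$. Let $M^\tau_W$ be the maximal operator over the resulting dyadic rectangles with shapes in $W$. Then
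$$2^{-n}M^0_{W-\mathbf 1}f\le M_{\mathcal B}f\le 8^n\max_\tau M^\tau_{W+2\cdot\mathbf 1}f. \tag{2}$$
The first inequality follows from translation invariance. For the second, endpoints of the two grids at scale $2^j$ are at least $2^j/3$ apart. Hence any interval of length at most $2^{j-2}$ lies in an interval of length $2^j$ from one of the grids.

Our conditions on $W$ are translation invariant. So it suffices to prove upper bounds uniformly for finite families $\mathcal R$ of dyadic rectangles with shapes in $W$.

Given such a family, fix a scale smaller than all its sides, and call the dyadic cubes of that scale *atoms*. A *step* function or set is one that is constant on atoms. By Jensen's inequality we may assume that $f\geq0$ is a compactly supported step function. We write $\langle f\rangle_S$ for the average of $f$ over a rectangle or segment $S$.

### Selection

A family $\mathcal S$ is *sparse* if there are disjoint sets $E_R\subset R$, $R\in\mathcal S$, with $|E_R|\ge|R|/2$. The dyadic strong maximal operator $M^*$ has $L^2$ norm at most $2^n$.

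The Córdoba–Fefferman selection [CF] runs through an ordered finite family $\mathcal R$ and keeps a rectangle if at most half of it is covered by those already kept. The kept family $\mathcal S$ is sparse. For every initial segment $\mathcal R'$ of $\mathcal R$,
$$\Big|\bigcup\mathcal R'\Big|\le4^{n+1}|U|,\qquad U=\bigcup(\mathcal S\cap\mathcal R'), \tag{3}$$
because $\bigcup\mathcal R'\subset\{M^*\chi_U\ge1/2\}$.

### The lower bound

Suppose that $P\preceq W$ and that each coordinate projection of $P$ is an interval of integers. Set $t_i(a)=\min\{w_i^m:m_i=a\}$ and extend suitably. This gives strictly increasing functions $t_i:\mathbb Z\to\mathbb Z$ with
$$t_i(m_i)\le w_i^m<t_i(m_i+1)\qquad(m\in P,\ i\in[n]). \tag{4}$$

The next lemma is Stokolos's construction [S2], essentially in the form of [HOS, Lemma 3]. Write $|m|=\sum m_i$.

**Lemma 1.** *Let $P\subset[k]^n$. Suppose (4) holds for some $w^m\in W$ and strictly increasing $t_i:\mathbb Z\to\mathbb Z$. Then there are a bounded set $E$ of positive measure and disjoint sets $F_m$, $m\in P$, such that*
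$$|F_m|=2^{|m|-n}|E|,\qquad M_{\mathcal B}\chi_E\ge2^{-|m|-n}\ \text{ on }F_m.$$

*Proof.* Work in $[0,2^N)^n$ with $N$ large. For $l\in[k]$, call the binary digit of $x_i$ of weight $2^{t_i(l)-2}$ its $l$-th *marked* digit. Let $E$ be the set where all marked digits vanish. Let $F_m$ be the set where, for each $i$, the largest index of a nonzero marked digit of $x_i$ is $m_i$. These sets are disjoint and have the stated measure.

In a dyadic rectangle of shape $w^m-\mathbf 1$, the marked digits of $x_i$ that vary are exactly those with $l\le m_i$. If this rectangle meets $F_m$, then $E$ has density $2^{-|m|}$ in it. Now apply (2). ∎

## 3. Sparse families and line averages

In this section $n\ge1$. For $x\in Q$, let
$$Q[i,x]=\{y\in Q:y_j=x_j\text{ for all }j\ne i\}$$
be the *$i$-segment of $Q$ through $x$*. In Lemma 2 and Proposition 3, all dyadic intervals are at least as long as the side of an atom.

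**Lemma 2.** *Let $R$ be a dyadic rectangle and $B\subset R$ a step set with $|B|\le\varepsilon^n|R|$. There are step sets $D^1,\dots,D^n\subset R$ such that:*

* (i) *$D^i$ has relative measure at most $\varepsilon$ in every $i$-segment of $R$;*
* (ii) *for every dyadic rectangle $Q\subset B$ and every $x\in Q$, there is an $i$ with $Q[i,x]\subset D^i$.*

*Proof.* For $n=1$ take $D^1=B$. For $n>1$ write $R=R_1\times R'$ and $x=(x_1,x')$. Let $B'$ be the set of $x'\in R'$ for which the section $B_{x'}\subset R_1$ has measure greater than $\varepsilon|R_1|$. Then $|B'|\le\varepsilon^{n-1}|R'|$. By induction, $B'$ has associated sets $\widetilde D^2,\dots,\widetilde D^n\subset R'$. Put $D^i=R_1\times\widetilde D^i$ for $i\ge2$.

Fix $x'$. Call a dyadic rectangle $Q'$ with $x'\in Q'\subset R'$ *free* if $Q'[i,x']\not\subset\widetilde D^i$ for every $i\ge2$. The $i$-th condition involves only the $i$-th side of $Q'$, and dyadic intervals through a point are nested. Hence an intersection of free rectangles is free.

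If there are no free rectangles, set $D^1_{x'}=\emptyset$. Otherwise there is a smallest one. By the inductive property (ii), it contains a point $y'\notin B'$. Set $D^1_{x'}=B_{y'}$, making the same choice for all $x'$ in an atom. This gives (i).

Now let $x\in Q=Q_1\times Q'\subset B$. If $Q'$ is not free at $x'$, then (ii) holds with some $i\ge2$. If it is free, then $y'\in Q'$, and so $Q_1\subset B_{y'}=D^1_{x'}$. ∎

**Proposition 3.** *For each $\eta>0$ there is $T=T(n,\eta)$ with the following property. Let $\mathcal S$ be a finite sparse family of dyadic rectangles in $\mathbb R^n$, and let $f\ge0$ be a step function. There are step sets $G_R\subset R$, $R\in\mathcal S$, with*
$$\int_{R\setminus G_R}f\le\eta\int_Rf,$$
*such that $\#\mathcal S'\le T$ whenever $\mathcal S'\subset\mathcal S$, $x\in\bigcap_{R\in\mathcal S'}G_R$, and*
$$\langle f\rangle_{R'[i,x]}\le4\langle f\rangle_{R[i,x]}\qquad(R,R'\in\mathcal S',\ i\in[n]). \tag{5}$$

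*Proof.* **Ordering the family.** Let $\mathcal F\subset\mathcal S$ be nonempty, and put $h=\sum_{R\in\mathcal F}\chi_R$ and $U=\bigcup\mathcal F$. For $g\ge0$, sparseness gives
$$\int hg\le2\int_UM^*g\le2^{n+1}|U|^{1/2}\|g\|_2.$$
Therefore
$$\sum_{R\in\mathcal F}\int_Rh=\|h\|_2^2\le4^{n+1}\sum_{R\in\mathcal F}|R|,$$
and some $R\in\mathcal F$ has $\langle h\rangle_R\le4^{n+1}$. By removing such rectangles one at a time, we order $\mathcal S$ so that
$$\langle h_R\rangle_R\le4^{n+1},\qquad\text{where } h_R=\sum_{R'\text{ equal to or later than }R}\chi_{R'}.$$

**The sets $G_R$.** Put $\varepsilon=\eta/(4n)$ and $T=4^{n+1}\varepsilon^{-n}$. The set $B_R=\{x\in R:h_R(x)>T\}$ has measure at most $\varepsilon^n|R|$. Let $D_R^i$ be the sets given by Lemma 2.

On an $i$-segment $\ell$ of $R$, call a dyadic subsegment $I$ *bad* if $I\subset D^i_R$ and $\langle f\rangle_I\le4\langle f\rangle_\ell$. The maximal bad subsegments are disjoint and have total length at most $\varepsilon|\ell|$. So the integral of $f$ over their union is at most $4\varepsilon\int_\ell f$.

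Let $G_R$ be $R$ with all bad subsegments, in all $n$ directions, removed. By Fubini's theorem, $\int_{R\setminus G_R}f\le4n\varepsilon\int_Rf=\eta\int_R f$.

**The bound.** Suppose $\mathcal S'$ and $x$ are as in the statement and $\#\mathcal S'>T$. Let $R$ be the first member of $\mathcal S'$, and put $Q=\bigcap\mathcal S'$. Then $Q$ is a dyadic rectangle contained in $B_R$. Hence $Q[i,x]\subset D_R^i$ for some $i$.

But $Q[i,x]=R'[i,x]$ for some $R'\in\mathcal S'$. By (5) this segment is bad, which contradicts $x\in G_R$. ∎

Next we group the scales on which line averages are comparable. Let $f^i_a(x)$ be the average of $f$ over the dyadic segment of length $2^a$ through $x$ in direction $i$.

**Lemma 4.** *Let $f\ge0$ be a compactly supported step function, and let $\sigma>0$. For each $x$ there are an integer $k(x)$ and a $k(x)$-coarsening $\gamma^x$ such that:*

* (i) *if $f_a^i(x)>\sigma$ and $\gamma_i^x(a)=\gamma_i^x(b)$, then $f_b^i(x)\le4f_a^i(x)$;*
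* (ii) *$\int f(x)k(x)^\alpha\,dx\le C_{n,\alpha,\sigma}\int\Phi_\alpha(f)$ for every $\alpha\ge0$.*

*Proof.* Let $g$ be the restriction of $f$ to a line in direction $i$. The first generation of stopping intervals consists of the maximal dyadic intervals $I$ with $\langle g\rangle_I>\sigma$. The children of a stopping interval $I$ are the maximal dyadic $J\subset I$ with $\langle g\rangle_J/\langle g\rangle_I\notin[1/2,2]$. If $\langle g\rangle_I=0$, there are no children.

Let $\kappa_i(x)$ be the number of stopping intervals containing $x_i$. It is finite because $f$ is a step function. Define
$$k(x)=1+\max_i\kappa_i(x),\qquad\gamma_i^x(a)=1+\#\{\text{stopping intervals }I\ni x_i:\ |I|<2^a\}.$$
Under the hypotheses of (i), the two segments lie in the same smallest stopping interval $I$. Both averages then belong to $[\langle g\rangle_I/2,\,2\langle g\rangle_I]$. This proves (i).

Let $\rho=2\sqrt2/3<1$. For nonnegative $u\notin[1/2,2]$ we have $\sqrt u\le\rho(1+u)/2$. Summing over the children $J$ of $I$ gives
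$$\sum_J|J|\langle g\rangle_J^{1/2}\le\frac\rho2\langle g\rangle_I^{1/2}\sum_J|J|\Big(1+\frac{\langle g\rangle_J}{\langle g\rangle_I}\Big)\le\rho|I|\langle g\rangle_I^{1/2}.$$
By Cauchy–Schwarz and iteration, for $j\geq1$,
$$\int_{\{\kappa_i\ge j\}}\sqrt g\le\sum_{I\text{ of generation }j}|I|\langle g\rangle_I^{1/2}\le\rho^{j-1}\sigma^{-1/2}\int g.$$
On $\{\kappa_i=j\}$, either $g>\rho^{-j}$, in which case $j\le C\log^+g$, or $g\le\rho^{-j/2}\sqrt g$. Hence
$$\int g(1+\kappa_i)^\alpha\le C_\alpha\int\Phi_\alpha(g)+\sigma^{-1/2}\sum_{j\ge1}(1+j)^\alpha\rho^{j/2-1}\int g.$$
Integrating over all lines and summing in $i$ gives (ii). ∎

## 4. From counting to maximal inequalities

In this section $\eta=\sigma=1/(4n)$. For a rectangle $R$ with $\langle f\rangle_R>1$, put
$$Z_R=\{x\in R:\langle f\rangle_{R[i,x]}\le\sigma\text{ for some }i\}.$$
By Fubini's theorem,
$$\int_{Z_R}f\le n\sigma|R|\le\tfrac14\int_Rf. \tag{6}$$

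**Proposition 5.** *Suppose $\#\gamma(W)\le Kk^d$ for every $k$ and every $k$-coarsening $\gamma$. Then $\|M_{\mathcal B}\|_{p\to p}\le C_{n,d,K}(p')^d$ for $1<p\le2$.*

*Proof.* First let $\mathcal S$ be a finite sparse family with shapes in $W$ and with $\langle f\rangle_R>1$ for all $R\in\mathcal S$. Take $G_R$ from Proposition 3, and let $\mathcal S(x)=\{R:x\in G_R\setminus Z_R\}$.

By Lemma 4(i), members of $\mathcal S(x)$ whose shapes have the same image under $\gamma^x$ satisfy (5). Hence $\#\mathcal S(x)\le TKk(x)^d$. By (6) and Lemma 4(ii),
$$\sum_{R\in\mathcal S}\int_Rf\le2\int f(x)\,\#\mathcal S(x)\,dx\le C\int\Phi_d(f). \tag{7}$$

Now take any finite family $\mathcal R$ with shapes in $W$. Order it by decreasing $\langle f\rangle_R$ and select $\mathcal S$. Applying (3) at every level gives
$$\|M_{\mathcal R}f\|_p^p\le C\sum_{R\in\mathcal S}|R|\langle f\rangle_R^p=C(p-1)\int_0^\infty\lambda^{p-2}\sum_{R\in\mathcal S:\,\langle f\rangle_R>\lambda}\Big(\int_Rf\Big)d\lambda.$$
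Put $f_\lambda=(2f/\lambda)\chi_{\{f>\lambda/2\}}$. If $\langle f\rangle_R>\lambda$, then $\langle f_\lambda\rangle_R\ge\langle f\rangle_R/\lambda>1$. By (7) applied to $f_\lambda$, the inner sum is at most
$$C\int_{\{f>\lambda/2\}}f\,\big(1+\log(2f/\lambda)\big)^d.$$
Fubini's theorem and the substitution $\lambda=2f(x)e^{-u}$ now yield
$$\|M_{\mathcal R}f\|_p^p\le C\|f\|_p^p\,(p-1)\int_0^\infty e^{-(p-1)u}(1+u)^d\,du\le C(p')^d\|f\|_p^p.\qquad∎$$

*Remark.* The proof counts only shapes of rectangles through a common point. For a family of pairwise incomparable dyadic rectangles, the coarsened shapes meet each line parallel to $\mathbf 1$ at most once, so there are at most $nk^{n-1}$ of them. This recovers the Rey–Martikainen bound.

For weak type estimates, only special subsets of $W$ need to be counted. An *antichain* is a set with no two distinct points $w,w'$ satisfying $w\le w'$ coordinatewise. Put $T_n=T(n-1,1/(4n))$.

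**Proposition 6.** *Let $\alpha\geq0$. Suppose that $\#X\le Kk^\alpha$ whenever $X\subset W$ is an antichain and some $k$-coarsening maps at most $T_n$ points of $X$ into each axis-parallel line. Then $M_{\mathcal B}$ has weak type $\Phi_\alpha$, with a constant depending only on $n,\alpha,K$.*

*Proof.* Let $\mathcal R$ be a finite dyadic family with shapes in $W$ and with $\langle f\rangle_R>1$ for all its members. We must bound $|\bigcup\mathcal R|$.

Keep only the maximal rectangles. Then perform the selection $n$ times in succession, ordering by decreasing $i$-th side on the $i$-th pass. By (3), the final family $\mathcal S$ satisfies $|\bigcup\mathcal R|\le C_n\sum_{R\in\mathcal S}|R|$.

We use the slicing observation of [CF] (see also [R]). On the $i$-th pass, any earlier rectangle meeting $R$ has its $i$-th side containing $R_i$. So the part of $R$ not covered by earlier kept rectangles is a union of full $i$-segments of $R$. It follows that the nonempty sections of members of $\mathcal S$ by any hyperplane $\{x_i=t\}$ form a sparse family in $\mathbb R^{n-1}$. These sections are distinct, since no member of $\mathcal S$ contains another.

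Apply Proposition 3 on each such hyperplane to the restriction of $f$, making the same choices for all $t$ in one interval of the finest scale. We obtain sets $G^i_R\subset R$ with $\int_{R\setminus G_R^i}f\le\eta\int_Rf$. By (6), the set
$$G_R^*=\Big(\bigcap_iG_R^i\Big)\setminus Z_R$$
carries at least half of $\int_Rf$.

Let $X(x)$ be the set of shapes of those $R\in\mathcal S$ with $x\in G_R^*$. These shapes are distinct and form an antichain. Consider those that $\gamma^x$ maps into one line in direction $i$. By Lemma 4(i), the corresponding rectangles satisfy (5) in every direction other than $i$. Proposition 3, on the hyperplane through $x$ normal to direction $i$, shows that there are at most $T_n$ of them.

The hypothesis therefore gives $\#X(x)\le Kk(x)^\alpha$. Consequently
$$\sum_{R\in\mathcal S}|R|\le2\sum_{R\in\mathcal S}\int_{G_R^*}f\le2K\int fk^\alpha\le C\int\Phi_\alpha(f).\qquad∎$$

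## 5. Two counting lemmas

The case $d=n-1$ of the first lemma is the theorem of Marcus and Tardos [MT] for $n=2$, and of Klazar and Marcus [KM] for general $n$. We adapt their block argument.

**Lemma 7.** *Let $0\le d\le n$ and $L\geq2$. If $Y\subset[k]^n$ and $\Gamma_L^A\not\preceq Y$ for every $A$ of size $d+1$, then $\#Y\le C_dk^d$, where $C_d$ depends only on $n,d,L$.*

*Proof.* For $d=0$, each coordinate takes fewer than $L$ values on $Y$, so $\#Y\le L^n$.

Let $d\ge1$, and let $F(k)$ be the largest possible $\#Y$. Fix an integer $t\ge\max(2,2C_{d-1})$. Given $Y\subset[tk]^n$ as in the statement, divide the cube into blocks of side $t$, indexed by $u\in[k]^n$. By (1), at most $F(k)$ blocks meet $Y$.

The *content* of a block is its intersection with $Y$, translated into $[t]^n$. Call a block *heavy* if its content $Z$ has more than $C_{d-1}t^{d-1}$ points. By induction, $\Gamma_L^A\preceq Z$ for some $A=A(Z)$ of size $d$.

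Fix such a $Z$ and fix $(u_i)_{i\in A}$. Among the blocks with these data, no coordinate $u_j$ with $j\notin A$ takes $L$ different values. Otherwise the same copy of $\Gamma_L^A$, taken in $L$ such blocks, would give $\Gamma_L^{A\cup\{j\}}\preceq Y$.

Thus there are at most $2^{t^n}L^nk^d$ heavy blocks, and
$$F(tk)\le\tfrac12t^dF(k)+t^n2^{t^n}L^nk^d.$$
So $F(t^j)/t^{jd}$ is bounded in $j$. Since $F$ is nondecreasing, the lemma follows. ∎

Call $Y\subset\mathbb R^n$ *$L$-admissible* if $\Omega_L\not\preceq Y$ and no point of $Y$ is strictly smaller than another in every coordinate.

**Lemma 8.** *Given $L\ge n\geq2$ and $T\geq1$, there are $\delta\in(0,1]$ and $C$ with the following property. Every $L$-admissible $Y\subset[k]^n$ with at most $T$ points on each axis-parallel line satisfies $\#Y\le Ck^{n-1-\delta}$.*

*Proof.* Suppose not. Choose $\beta_j\uparrow1-1/n$ with $\beta_j\ge(n-2)/(n-1)$. Then there are sets $Y_j\subset[k_j]^n$ as in the statement with $\#Y_j>j\,k_j^{n\beta_j}$.

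**Step 1: a limit measure.** Choose a box $P_j\subset[k_j]^n$, that is, a product of integer intervals, maximizing $\#(Y_j\cap P_j)/(\#P_j)^{\beta_j}$. The maximum exceeds $j$. If the sides of $P_j$ have cardinalities $\ell_1\le\dots\le\ell_n$, the line condition gives
$$\#(Y_j\cap P_j)\le T\ell_1\cdots\ell_{n-1}\le T\ell_1(\ell_2\cdots\ell_n)^{\frac{n-2}{n-1}}\le T\ell_1(\#P_j)^{\beta_j}.$$
Hence every side has cardinality at least $j/T$.

Map $P_j$ into $[0,1]^n$ by translating and then dividing each coordinate by the cardinality of the corresponding side. Let $\nu_j$ be the uniform probability measure on the image of $Y_j\cap P_j$. By the maximality of $P_j$, an open axis-parallel box $A$ with sides $a_1,\dots,a_n$ satisfies
$$\nu_j(A)\le\prod_i(a_i+T/j)^{\beta_j}.$$
A subsequence converges weakly to a probability measure $\nu$, and
$$\nu(A)\le|A|^{1-1/n}\quad\text{for every open axis-parallel box }A. \tag{8}$$

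Each point of $\operatorname{supp}\nu$ is a limit of points of $\operatorname{supp}\nu_j$ along this subsequence. A failure of admissibility is witnessed by finitely many strict inequalities. Therefore $\operatorname{supp}\nu$ is $L$-admissible.

**Step 2: a tangent plane.** Suppose $z+t\mathbf 1$ and $z'+t'\mathbf 1$ lie in $\operatorname{supp}\nu$, with $z,z'\in H$. Admissibility gives $|t-t'|\le\|z-z'\|_\infty$. So the support lies on a graph $G(z)=z+g(z)\mathbf 1$, where $g:H\to\mathbb R$ is Lipschitz.

By (8), the projection of $\nu$ to $H$ gives mass $O(r^{n-1})$ to balls of radius $r$. It therefore has a bounded density $h$. By the theorems of Lebesgue and Rademacher, there is a Lebesgue point $z_0$ of $h$ with $h(z_0)>0$ at which $G$ is differentiable.

Put $\mu_r(A)=r^{1-n}\nu(G(z_0)+rA)$. These measures satisfy (8) and have admissible supports. For $\varphi\in C_c(\mathbb R^n)$, as $r\to0$,
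$$\int\varphi\,d\mu_r=\int_H\varphi\Big(\frac{G(z_0+rz)-G(z_0)}r\Big)h(z_0+rz)\,dz\longrightarrow h(z_0)\int_H\varphi(DG(z_0)z)\,dz.$$
Here the integrands have uniformly bounded support, because $|G(z)-G(z')|\ge|z-z'|$.

The limit $\mu$ is a positive multiple of Lebesgue measure on a hyperplane $\xi^\perp$. As in Step 1, $\mu$ satisfies (8) and $\xi^\perp$ is $L$-admissible.

**Step 3: the contradiction.** The hyperplane $\xi^\perp$ contains no vector with all entries positive. So $\xi$ cannot have entries of both signs, and we may assume that all $\xi_i\ge0$. Let $s$ be the number of positive entries.

Apply (8) for $\mu$ to the box with sides $(-r,r)$ in those $s$ coordinates and $(-1,1)$ in the others. This gives $r^{s-1}\le Cr^{s-s/n}$. Letting $r\to0$ forces $s=n$.

The points $w^m$ with $w^m_i=(m_i-L/n)/\xi_i$, for $m\in\Omega_L$, now lie in $\xi^\perp$. They show that $\Omega_L\preceq\xi^\perp$, a contradiction. ∎

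## 6. Proofs of Theorems A and B

**Proof of Theorem A.** Suppose $\Omega_L\not\preceq W$. Let $X\subset W$ be an antichain, and let $\gamma$ be a $k$-coarsening that maps at most $T_n$ points of $X$ into each axis-parallel line.

The set $\gamma(X)$ is $L$-admissible, by (1) and the antichain property. Lemma 8 gives
$$\#X\le T_n\,\#\gamma(X)\le Ck^{n-1-\delta}.$$
Proposition 6 then gives weak type $\Phi_{n-1-\delta}$. This proves the last assertion of the theorem, and hence (b)⇒(c).

Assume (c). If $\lambda<2^{-2n}$, let $k\ge n$ be the largest integer with $2^{-k-n}>\lambda$. Lemma 1 with $P=\Omega_k$ gives
$$|\{M_{\mathcal B}\chi_E>\lambda\}|\ge\binom{k-1}{n-1}2^{k-n}|E|\ge c_n\Phi_{n-1}(1/\lambda)|E|.$$
If $\lambda\ge2^{-2n}$, take any $E\in\mathcal B$. Thus (c)⇒(d).

Testing on $\chi_E$ gives (d)⇒(a). Finally, (a)⇒(b) is immediate from the definitions. ∎

**Proof of Theorem B.** By the definition of $d$, there is an $L$ such that $\Gamma_L^A\not\preceq W$ for all $A$ of size $d+1$. By (1) and Lemma 7,
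$$\#\gamma(W)\le Ck^d\quad\text{for every $k$-coarsening }\gamma. \tag{9}$$
From now on, let $A$ be a set of size $d$ with $\Gamma_k^A\preceq W$ for all $k$.

*Part 1.* The upper bound follows from (9) and Proposition 5. For the lower bound, apply Lemma 1 to $\Gamma_k^A$ with $k=\lceil p'\rceil$. Since $(p-1)|m|\le3n$,
$$\|M_{\mathcal B}\chi_E\|_p^p\ge\sum_{m\in\Gamma_k^A}2^{|m|-n-p(|m|+n)}|E|\ge2^{-6n}k^d|E|.$$
This suffices, because $(p')^{1/p}\ge e^{-1/e}p'$.

*Part 2.* Proposition 6 and (9) give weak type $\Phi_d$. For $d\ge1$, apply Lemma 1 to $\Gamma_k^A$ and use only those $m$ with $\sum_{i\in A}m_i=k$. This gives
$$|\{M_{\mathcal B}\chi_E>2^{-k-2n}\}|\ge\binom{k-1}{d-1}2^{k-d}|E|.$$
Hence every weak type $\phi=o(\Phi_{d-1})$ fails.

*Part 3.* The spectrum of $\mathcal B\times\mathcal B_1$ is $W\times S$ with $S$ infinite. It contains all the grids $\Gamma_k^{A\cup\{n+1\}}$ as patterns. The argument for Part 2 therefore excludes every weak type $\phi=o(\Phi_d)$.

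By (9), the image of $W\times S$ under a $k$-coarsening lies on at most $Ck^d$ lines in the last direction. Proposition 6, applied in $\mathbb R^{n+1}$, gives weak type $\Phi_d$. ∎

## 7. Proof of Theorem C

For functions $t_i$ as in (4), write $g_i(a)=t_i(a+1)-t_i(a)$.

### Part 1

Suppose $W$ is not porous. Then for every $\varepsilon>0$ it is $\varepsilon r$-dense in some ball of $H$ of some radius $r$. Place a homothetic copy of $\Omega_k$ in that ball and approximate its points by points of $W$. For small $\varepsilon$ this shows $\Omega_k\preceq W$, so Theorem A gives sharpness.

Conversely, assume sharpness. Let $N$ be large and put $L=n(N+4)$. By Theorem A, $\Omega_L\preceq W$. Since $W\subset H$, (4) gives
$$\sum_it_i(m_i)\le0<\sum_it_i(m_i+1)\qquad(m\in\Omega_L). \tag{10}$$
Let $\rho$ be the largest of the numbers $g_i(a)$ with $i\in[n]$ and $2\le a\le N$. After relabelling coordinates, $\rho=g_n(a)$ for such an $a$.

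Fix $j<n$ and $2\le b\le N$. Since $n\ge3$, there is $m\in\Omega_L$ with $m_n=a+1$, $m_j=b$ and all entries at least $2$. With $e_i$ the coordinate vectors, $m'=m-e_n+(n+1)e_j-\mathbf 1$ also belongs to $\Omega_L$. The left inequality in (10) for $m$ and the right one for $m'$ give
$$t_j(b+n+1)-t_j(b)>\rho.$$

So every side of the box $\prod_{j<n}[t_j(2),t_j(N+1))$ has length at least $\lfloor (N-1)/(n+1)\rfloor\rho$. This box is tiled by the cells $\prod_{j<n}[t_j(m_j),t_j(m_j+1))$ with $2\le m_j\le N$. Each cell has sides at most $\rho$ and contains the projection of a point of $W$.

Projection onto the first $n-1$ coordinates is a linear isomorphism on $H$, and $N$ is arbitrary. Hence $W$ is not porous.

### Digit sets

Let $D\subset\{0,\dots,r-1\}^n$ have constant coordinate sum. Fix $u^*\in D$ and an integer $B\ge r$, and define
$$V=\Big\{\sum_{j=0}^{J-1}(u_j-u^*)B^j:\ J\ge1,\ u_j\in D\Big\}\subset H.$$
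We claim that every basis whose spectrum contains $V$ satisfies
$$\theta(\mathcal B)\ge\frac{\log\#D}{\log r}. \tag{11}$$

Indeed, the set $P=\{\mathbf 1+\sum_{j<J}u_jr^j:u_j\in D\}$ has $(\#D)^J$ points, all with the same coordinate sum $k\le nr^J$. Condition (4) holds for the strictly increasing functions defined on $[r^J]$ by
$$t_i\Big(1+\sum_{j<J}a_jr^j\Big)=\sum_{j<J}(a_j-u^*_i)B^j\qquad(0\le a_j<r)$$
and extended to $\mathbb Z$. By Lemma 1, weak type $\Phi_\alpha$ implies $(\#D)^J\le Ck^\alpha\le C'r^{J\alpha}$ for all $J$. This proves (11).

### Part 2

Let $D$ consist of all digit vectors with sum $r-1$. Take $u^*=(0,\dots,0,r-1)$ and $B=2r$. Let $\mathcal B$ consist of all rectangles with sides $2^{v_1},\dots,2^{v_n}$, where $v\in V$.

The first coordinates of points of $V$ avoid the open right half of every interval $[lB^j,(l+1)B^j]$, $j,l\in\mathbb Z$. So $V$ is porous. By Part 1 and Theorem A, $\theta(\mathcal B)<n-1$.

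Since $\#D=\binom{r+n-2}{n-1}$, the lower bound (11) tends to $n-1$ as $r\to\infty$.

### Part 3

Take $n=3$, $r=5$, $B=20$ and
$$D=2\cdot\mathbf 1+\{(1,1,-2),\ (1,-2,1),\ (-2,1,1),\ \pm(1,0,-1),\ \pm(2,0,-2)\}.$$
Let $\mathcal B$ consist of all rectangles with sides $s2^{v_1},s2^{v_2},s2^{v_3}$, where $s>0$ and $v\in V$. This basis is dilation invariant, and its spectrum is $W=V+\mathbb Z\mathbf 1$. By (11), $\theta(\mathcal B)\ge\log7/\log5$. It remains to show that condition (c) of Theorem A fails.

For $i\ne j$, the map $u\mapsto u_i-u_j$ is injective on $D$ and takes values in $[-4,4]$. Suppose $z$ is the difference of two points of $V$ whose highest differing digit is in position $J$. Then $B^J/2\le|z_i-z_j|\le9B^J$ for all $i\ne j$. Hence every $z\in W-W$ satisfies
$$\max_{i\ne j}|z_i-z_j|\le18\min_{i\ne j}|z_i-z_j|. \tag{12}$$
In particular $|z_1|\le19(|z_2|+|z_3|)$, and likewise after permuting coordinates.

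Suppose (c) holds. Let $N$ be large, put $L=5N$, and let
$$P=\{m\in\mathbb Z^3\cap H:\ |m_i|\le2L\text{ for all }i\}.$$
A translate of $P$ lies in a simplex, so $P\preceq W$. Take $w^m$ and $t_i$ as in (4). Let $\rho_i$ be the $N$-th largest of the numbers $g_i(a)$, $|a|\le L$. Since (12) is symmetric, we may assume $\rho_1\ge\rho_2\ge\rho_3$.

Fix $|a|\le L$. There are at least $L-1>4(N-1)$ pairs $(b,c)$ with $a+b+c=0$ and $|b|,|c|<L$. So one of them satisfies
$$g_2(b-1),\,g_2(b),\,g_2(b+1)\le\rho_2\quad\text{and}\quad g_3(c)\le\rho_3.$$
For $z=w^{(a+1,b-1,c)}-w^{(a-1,b+1,c)}$, (4) gives $z_1>g_1(a)$, $|z_2|<3\rho_2$ and $|z_3|<\rho_3$. Thus $g_1(a)\le76\rho_2$ for all $|a|\le L$. Exchanging the first two coordinates gives $g_2(a)\le76\rho_1\le76^2\rho_2$.

Consequently the numbers $w_1^m-w_2^m$, for $|m_1|,|m_2|\le L$, lie in an interval of length $CN\rho_2$.

On the other hand, for $i=1,2$, list in increasing order $N$ indices $|a|\le L$ with $g_i(a)\ge\rho_2$. Keep alternate indices, starting with the first, to form a set $A_i$. There are at least $N^2/4$ points $m\in P$ with $(m_1,m_2)\in A_1\times A_2$.

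For two distinct such points, $z=w^m-w^{m'}$ has an entry of modulus at least $\rho_2$, because a discarded index lies between their indices in some coordinate. It also has entries of both signs, because $m-m'$ does. By (12), $|z_1-z_2|\ge\rho_2/18$.

We have found $N^2/4$ numbers that are $\rho_2/18$-separated in an interval of length $CN\rho_2$. This is impossible for large $N$. So (c) fails, and Theorem A gives $\theta(\mathcal B)<2$. ∎
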